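\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{note}[definition]{Note}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\e{\epsilon}

\begin{document}
\title{\bf Commuting edge-labellings, the Pieri rule,\\ and elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Pieri system is a labelling of the directed edges of a triangular or
simplicial array by nonzero scalars, such that the resulting weighted
adjacency operators commute. We classify the Pieri systems on every
triangle, and on the infinite array of every dimension at least two.
Each comes from an elliptic curve with two marked points, or is a limit
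of such systems. No product formula, symmetry, duality, or genericity
is assumed. It follows that a basis of the symmetric polynomials in at
least three variables, whose Pieri rule has the same support as that of
the Schur polynomials, is up to rescaling a limit of elliptic Macdonald
bases. We also characterize the affine buildings of type $\tilde A$ by
distance-regularity.

\bigskip
\noindent{\bf Keywords}. Billiard Array, Pieri rule, Macdonald
polynomial, Ruijsenaars operator, Sturmian word, affine building.
\hfil\break
\noindent{\bf 2020 Mathematics Subject Classification}.
Primary: 05E05. Secondary: 05E30, 33D52, 33E05, 51E24.
\end{abstract}

\section{Introduction}

We begin with a question about a triangle. For an integer $N\geq 1$,
the triples of natural numbers with sum $N$ form a triangular array
$\Delta_N$. Here is $\Delta_3$:
\[
\begin{array}{c}
030\\
120\quad 021\\
210\quad 111\quad 012\\
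300\quad 201\quad 102\quad 003
\end{array}
\]
As in \cite{BA}, the small triangles that point up are called black
3-cliques, and the others are called white. Write a nonzero complex
number on every directed edge. The edges that run clockwise around a
black 3-clique give the entries of a matrix $A_1$, and the remaining
edges give the entries of a matrix $A_2$. When do $A_1$ and $A_2$
commute?

\medskip
\noindent Here is the reason for asking. In \cite{BA}, Terwilliger
classified the Billiard Arrays by means of edge-labellings of
$\Delta_N$. There the white 3-cliques carry arbitrary values, and
$U_q(\mathfrak{sl}_2)$ appears when those values are prescribed to be
constant. One would like a linear-algebraic condition on the array that
forces special functions to appear. The model is Leonard's theorem
\cite{leonard,LP}, by which a three-term recurrence together with a dual
recurrence forces the $q$-Racah polynomials or their relatives. The
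search for an analog in higher rank is discussed in \cite{BKZZ,CZ,IT}.
In rank one the dual recurrence is indispensable, since a single
tridiagonal matrix is unconstrained. We find that in higher rank, for
recurrences of Pieri type, the dual recurrence is not needed. The
pattern of nonzero entries already forces a three-parameter family, and
that family is elliptic.

\medskip
\noindent Our question makes sense on the set of dominant weights of
$\mathfrak{sl}_n$, which we denote by $\Delta_\infty$. A labelling now
gives operators $A_1,\ldots,A_{n-1}$, where $A_d$ adds a vertical strip
of size $d$ to a partition. When these operators commute, we call the
labelling a Pieri system. We prove three main results:
(i) a classification of the Pieri systems on the triangle $\Delta_N$,
for every $N$; (ii) a classification of the Pieri systems on
$\Delta_\infty$, for every $n\geq3$; (iii) the association schemes whose
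intersection numbers form a Pieri system on $\Delta_\infty$ all come
from affine buildings.

\medskip
\noindent We give some details, starting with (ii). For $|p|<1$ put
\[
\theta(z)=\prod_{m\geq0}(1-p^mz)(1-p^{m+1}/z).
\]
After rescaling the basis vectors and the operators, the label for
adding boxes to $\lambda$ in the rows $I$ turns out to be
\begin{equation}
\label{eq:product}
a_I(\lambda)=\prod_{i<j,\;i\notin I,\;j\in I}f(j-i,\lambda_i-\lambda_j).
\end{equation}
Here $f$ is one of the functions
\begin{equation}
\label{eq:elliptic}
f(k,r)=c\,\frac{\theta(t^{k-1}q^r)\,\theta(t^{k+1}q^{r-1})}
{\theta(t^kq^r)\,\theta(t^kq^{r-1})}
\end{equation}
or a pointwise limit of these. Conversely, every such limit with nonzero
values gives a Pieri system. For $p=0$ we get the Pieri rule for the
Macdonald polynomials \cite[VI (6.24)]{mac}. The Schur, Jack and
Hall--Littlewood polynomials arise as further limits. So does a family
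with one member for each Sturmian word.

\medskip
\noindent For the triangle the answer has a symmetric form. A Pieri
system on $\Delta_N$ corresponds to a sequence
$f_0=0,f_1=1,f_2,\ldots,f_N$, with $f_i\neq0$ for $i\geq1$, such that
\begin{equation}
\label{eq:det}
\det\begin{pmatrix}1&1&1\\ f_i&f_j&f_k\\ f_{i+1}&f_{j+1}&f_{k+1}
\end{pmatrix}=0
\end{equation}
for each $(i,j,k)\in\Delta_N$ other than a corner. We will see that
$f_r=f(1,r)$, with $f$ as above.

\medskip
\noindent The existence half of our classification is known. It rests on
the commuting operators of Ruijsenaars \cite{ruij}. Van Diejen and
G\"orbe restricted these operators to partitions, and used them to
define elliptic Macdonald polynomials and fusion rings \cite{DG1,DG2}.
Our contribution is the converse. Elliptic functions have been derived
from commutativity before, through functional equations
\cite{RS,BP,BB}. In those works the product form is assumed and the
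factors are analytic functions, and (\ref{eq:det}) is a discrete
counterpart of the three-body equation studied there. We start from
arbitrary numbers, so the product form has to be proved, and solutions
occur that have no analytic counterpart.

Two cases are not treated. One is the finite simplex of dimension
greater than two. The other is the situation in \cite{CZ,IT}, where a
single operator may use all six directions of the triangle.

\medskip
\noindent Section 2 gives the definitions, and Section 3 gives the
elliptic examples. In Sections 4 and 5 we derive the product form and a
collinearity condition. In Sections 6 and 7 we solve that condition.
Sections 8 and 9 contain the classification. Sections 10 and 11 contain
the applications to symmetric polynomials and to buildings.

\section{Preliminaries}

Fix an integer $n\geq3$, and let $N$ be a positive integer or $\infty$.
We always assume that $n=3$ or $N=\infty$. Write $[d]=\{1,\ldots,d\}$.
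Let $\e_1,\ldots,\e_n$ be the standard basis of $\Z^n$. Put
$\e_I=\sum_{i\in I}\e_i$ and $\omega_d=\e_{[d]}$.

\begin{definition}\rm
Let $\Delta_N$ be the set of $\lambda\in\Z^n/\Z\omega_n$ such that
$\lambda_1\geq\cdots\geq\lambda_n$ and $\lambda_1-\lambda_n\leq N$. The
numbers $\lambda_i-\lambda_{i+1}$ are the {\it gaps} of $\lambda$. An
{\it edge} is a pair $(\lambda,I)$ such that $I$ is a nonempty proper
subset of $[n]$ and $\lambda,\lambda+\e_I\in\Delta_N$.
\end{definition}

\noindent For $n=3$ and $N<\infty$, the map
$\lambda\mapsto(\lambda_1-\lambda_2,\lambda_2-\lambda_3,
N-\lambda_1+\lambda_3)$ identifies $\Delta_N$ with the triangle of
Section 1.

\begin{definition}\rm
A {\it labelling} assigns to each edge $(\lambda,I)$ a nonzero scalar
$a_I(\lambda)\in\C$. On a vector space with basis
$\{v_\lambda\}_{\lambda\in\Delta_N}$ define
\[
A_dv_\lambda=\sum_{I}a_I(\lambda)v_{\lambda+\e_I}
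\qquad\qquad(1\leq d\leq n-1),
\]
where the sum is over the edges $(\lambda,I)$ with $|I|=d$. The
labelling is a {\it Pieri system} whenever the $A_d$ mutually commute.
Two labellings are {\it similar} whenever one is obtained from the other
by rescaling the $v_\lambda$ and the $A_d$.
\end{definition}

\begin{lemma}
\label{lem:nested}
In a Pieri system, suppose that $I\subsetneq J$ and that
$\lambda,\lambda+\e_I+\e_J\in\Delta_N$. Then
\begin{equation}
\label{eq:nested}
a_I(\lambda)a_J(\lambda+\e_I)=a_J(\lambda)a_I(\lambda+\e_J).
\end{equation}
\end{lemma}
\begin{proof}
Along either route each difference $\lambda_i-\lambda_j$ changes
monotonically, so both routes stay in $\Delta_N$. They are the only
routes with these endpoints that contribute to $[A_{|I|},A_{|J|}]$.
\end{proof}

\begin{definition}\rm
A labelling is {\it normalized} whenever for $1\leq d\leq n-1$,
\[
a_{[d]}(\lambda)=1\quad\hbox{for every edge $(\lambda,[d])$},\qquad
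a_{[d-1]\cup\{d+1\}}(\omega_d)=1.
\]
\end{definition}

\begin{lemma}
\label{lem:normal}
Each Pieri system is similar to exactly one normalized Pieri system.
\end{lemma}
\begin{proof}
The sets $[d]$ are nested. By (\ref{eq:nested}) we may therefore rescale
the $v_\lambda$ to achieve the first condition. The similarities that
preserve this condition multiply $a_I$ by $\chi(\omega_{|I|}-\e_I)$,
where $\chi$ is a character of $\Z^n/\Z\omega_n$. These factors are
monomials in the numbers $\chi(\e_d-\e_{d+1})$. Those numbers can be
chosen freely, and the second condition fixes them.
\end{proof}

\begin{definition}\rm
A {\it table} is an array of nonzero scalars $f(k,r)$, indexed by
integers $1\leq k\leq n-1$ and $1\leq r\leq N$. Its {\it row $k$} is
$f(k,\cdot)$. The table is {\it normalized} whenever $f(1,1)=1$. An
{\it inversion} of $I$ is a pair $i<j$ with $i\notin I$ and $j\in I$.
\end{definition}

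\noindent If $(\lambda,I)$ is an edge and $i<j$ is an inversion of $I$,
then $\lambda_i-\lambda_j\geq1$. So every table gives a labelling by
(\ref{eq:product}), and a normalized table gives a normalized labelling.
Multiplying a table by a constant gives a similar labelling. The table
can be recovered from the labels $a_{\{j\}}$.

\section{Elliptic tables}

In this section $N=\infty$.

\begin{definition}\rm
A table is {\it elliptic} whenever it has the form (\ref{eq:elliptic}),
where $0<|p|<1$ and $p,q,t$ are multiplicatively independent.
\end{definition}

\noindent The entries of an elliptic table are the values
$c\,W(t^kq^r)$ of the function
\[
W(z)=\frac{\theta(z/t)\,\theta(zt/q)}{\theta(z)\,\theta(z/q)}
\]
on the elliptic curve $\C^\times/p^\Z$.

\begin{proposition}[{see \cite{ruij,DG1}}]
\label{prop:exist}
An elliptic table gives a Pieri system. So does every table that is an
entrywise limit of elliptic tables.
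\end{proposition}
\begin{proof}
Put $U(z)=\theta(tz)/\theta(z)$, and let $T_i$ replace $z_i$ by $qz_i$.
By \cite{ruij} the operators
\[
\sum_{|I|=d}\;\prod_{i\in I,\;j\notin I}U(z_i/z_j)\prod_{i\in I}T_i
\qquad\qquad(1\leq d\leq n-1)
\]
commute. Evaluate their coefficients at $z_i=t^{-i}q^{\lambda_i}$. If
$\lambda\in\Delta_\infty$ and $\lambda+\e_I\notin\Delta_\infty$, then
the coefficient for $I$ has the factor $U(t^{-1})=0$. So the
coefficients form a Pieri system. Multiply the label of $(\lambda,I)$ by
$\phi(\lambda)/\phi(\lambda+\e_I)$, where
\[
\phi(\lambda)=\prod_{i<j}\;\prod_{0\leq r<\lambda_i-\lambda_j}
U(t^{j-i}q^r).
\]
Since $U(1/z)U(z/q)=tW(z)$, we get (\ref{eq:product}) and
(\ref{eq:elliptic}) with $c=t$. Each entry of a commutator is a
polynomial in finitely many labels, and this gives the last assertion.
\end{proof}

\noindent Independent triples $p,q,t$ are dense. When taking limits we
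may therefore use any parameters at which the entries in question are
defined.

\section{The product form}

For this section and the next, fix a normalized Pieri system. If
$I\neq[\,|I|\,]$, then the {\it window} of $I$ is the interval $[i,j]$
with $i=\min([n]\setminus I)$ and $j=\max I$. The pair $i<j$ is an
inversion of $I$, and all inversions of $I$ lie in the window. We regard
the sets $[d]$ as having an empty window.

\begin{proposition}
\label{prop:factor}
There exist nonzero scalars $w_{ij}(r)$ $(i<j,\;1\leq r\leq N)$ and
$\kappa_I$ such that for every edge,
\begin{equation}
\label{eq:factor}
a_I(\lambda)=\kappa_I\prod_{i<j,\;i\notin I,\;j\in I}
w_{ij}(\lambda_i-\lambda_j).
\end{equation}
Moreover $\kappa_I=1$ for $I=[d]$ and $I=[i-1]\cup\{j\}$, and
$w_{i,i+1}(1)=1$.
\end{proposition}
\begin{proof}
We use induction on the length of the window. Let $I$ have window
$[i,j]$. Let $\rho_I(\lambda)$ be $a_I(\lambda)$ divided by the factors
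in (\ref{eq:factor}) for the inversions other than $i<j$. These factors
are already defined. Along the two routes in Lemma \ref{lem:nested},
each difference of coordinates runs monotonically through the same
values. So the factors already defined cancel from (\ref{eq:nested}).
In particular, let $J$ be nested with $I$ and have a shorter window.
Then $\rho_I(\lambda+\e_J)=\rho_I(\lambda)$ whenever both sides are
defined.

Taking $J=[d]$ with $d<i$ or $d\geq j$, we see that $\rho_I$ depends
only on the gaps inside the window. For $i<k<j$, take
$J=[i-1]\cup\{k\}$ if $k\in I$, and $J=[j]\setminus\{k\}$ if
$k\notin I$. We see that $\rho_I$ is unchanged when $\lambda_k$ alone
changes by one. (For finite $N$ this step occurs only for the window
$[1,3]$, where it does not change $\lambda_1-\lambda_3$.) The condition
for $(\lambda,I)$ to be an edge is that gap $k$ be positive whenever
$k\notin I$ and $k+1\in I$. Let $m$ be the number of such $k$. The moves
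above connect all admissible gap sequences that have a given sum
$x=\lambda_i-\lambda_j$. So $\rho_I$ is a function of $x$, defined for
$m\leq x\leq N$.

The set $I_0=[i-1]\cup\{j\}$ has $m=1$. Define $w_{ij}=\rho_{I_0}$. If
$I\neq I_0$ then $I_0\subsetneq I$. For $m<x\leq N$ we may apply
(\ref{eq:nested}) to $I_0,I$ at some $\lambda$ with
$\lambda_i-\lambda_j=x$. This gives
$\rho_I(x)w_{ij}(x-1)=w_{ij}(x)\rho_I(x-1)$. So $\rho_I/w_{ij}$ is a
constant $\kappa_I$. The normalization gives $w_{i,i+1}(1)=1$.
\end{proof}

\section{The table of a Pieri system}

We extend the notation by $w_{i,i+1}(0)=0$. For finite $N$ we also put
$w_{13}(N+1)=0$.

Pick $i<j<k$ and a set $K$ disjoint from them, and abbreviate
$Ki=K\cup\{i\}$, and so on. Suppose that $\lambda$ and
$\lambda+2\e_K+\e_i+\e_j+\e_k$ lie in $\Delta_N$. Put
$r=\lambda_i-\lambda_j$, $s=\lambda_j-\lambda_k$, $x=r+s$. Note that
$r=0$ forces $j=i+1$, and $s=0$ forces $k=j+1$.

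\begin{lemma}
\label{lem:triple}
With this notation,
\begin{equation}
\label{eq:triple}
\kappa_{Ki}\kappa_{Kjk}B_1+\kappa_{Kj}\kappa_{Kik}B_2
+\kappa_{Kk}\kappa_{Kij}B_3=0,
\end{equation}
where
\begin{align*}
B_1&=w_{ij}(r+1)w_{ik}(x+1)-w_{ij}(r)w_{ik}(x),\\
B_2&=w_{ij}(r)w_{jk}(s+1)-w_{ij}(r+1)w_{jk}(s),\\
B_3&=w_{ik}(x)w_{jk}(s)-w_{ik}(x+1)w_{jk}(s+1).
\end{align*}
A product with a zero factor is interpreted as zero.
\end{lemma}
\begin{proof}
Consider the entry of $[A_{|K|+1},A_{|K|+2}]$ between the two given
points. There are six possible routes. For a pair of indices not
contained in $\{i,j,k\}$, the difference of the coordinates changes
monotonically. So this pair contributes the same nonzero factor to each
route. The remaining factors give (\ref{eq:triple}). A route leaves
$\Delta_N$ exactly when its term has a zero factor.
\end{proof}

\begin{lemma}
\label{lem:kappa}
We have $\kappa_I=1$ for all $I$. Consequently $B_1+B_2+B_3=0$.
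\end{lemma}
\begin{proof}
We use induction on the length of the window. The sets with window
$[a,b]$ are $[a-1]\cup S\cup\{b\}$, where $S$ consists of integers
strictly between $a$ and $b$. Every other set between $[a-1]$ and $[b]$
has a shorter window, so it has $\kappa=1$. Taking $K=[i-1]$ in
(\ref{eq:triple}), we get $B_1+B_2+B_3=0$ whenever $k-i<b-a$. We now use
induction on $|S|$. The case $|S|=0$ is in Proposition
\ref{prop:factor}. Let $\sigma\geq1$.

We first find one $S$ of size $\sigma$ that has $\kappa=1$. For
consecutive $i,j,k$ and $r=s=0$, equation (\ref{eq:triple}) becomes
$\kappa_{Ki}\kappa_{Kjk}=\kappa_{Kk}\kappa_{Kij}$. If $\sigma<b-a-1$,
take $k=b$, and let $K$ consist of $[a-1]$ and $\sigma-1$ integers
strictly between $a$ and $b-2$. If $\sigma=b-a-1$, take $i=a$ and
$K=[b]\setminus\{i,j,k\}$. In both cases the other three constants are
$1$ by induction. So $\kappa_{Kjk}=1$, as desired. For $n=3$ the proof
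is complete.

Next take $a<i$, $j=i+1$, $k=b$, and $r=0$. Let $K$ consist of $[a-1]$
and $\sigma-1$ integers strictly between $a$ and $b$. Take $\lambda$
with all other gaps large. Then $B_1,B_2$ are nonzero, and
(\ref{eq:triple}) gives
\[
(\kappa_{Kjb}-1)B_1+(\kappa_{Kib}-1)B_2=0.
\]
So the property $\kappa=1$ survives when an element of $S$ is moved by
one step. Hence it holds for all $S$ of size $\sigma$.
\end{proof}

\begin{lemma}
The scalar $w_{ij}(r)$ depends only on $j-i$ and $r$.
\end{lemma}
\begin{proof}
First let $r=1$. The case $j-i=1$ is known. Let $d\geq3$, and take
$\lambda$ with $\lambda_i=\cdots=\lambda_{i+d}$ and all other gaps
large. In each of $A_1A_d$ and $A_dA_1$ there is one route from
$\lambda$ to $\lambda+\e_i+\cdots+\e_{i+d}$. Therefore
\[
\prod_{m=1}^dw_{i,i+m}(1)=\prod_{m=1}^dw_{i+d-m,i+d}(1).
\]
By induction on $d$ we get $w_{i,i+d-1}(1)=w_{i+1,i+d}(1)$.

Now let $k\geq i+2$. Apply Lemma \ref{lem:kappa} to the triple $i,k-1,k$
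with $s=0$, and to the triple $i,i+1,k$ with $r=0$. We find that both
$g=w_{i,k-1}$ and $g=w_{i+1,k}$ satisfy
\[
w_{ik}(x+1)\bigl(g(x+1)-1\bigr)=g(x)\bigl(w_{ik}(x)-1\bigr)
\qquad(1\leq x<N).
\]
This recursion determines $g$ from $g(1)$, so the two functions agree.
\end{proof}

\noindent We write $f(j-i,r)=w_{ij}(r)$, and define the following points
of $\C^2$:
\begin{gather*}
P(k,r)=\bigl(f(k,r),f(k,r+1)\bigr),\qquad
\bar P(k,r)=\bigl(f(k,r+1),f(k,r)\bigr),\\
O=P(1,0)=(0,1).
\end{gather*}

\begin{proposition}
\label{prop:table}
A normalized Pieri system comes from a unique normalized table. For
$1\leq k\leq n-2$, $r\geq1$, $s\geq0$, $r+s\leq N$, the points
\begin{equation}
\label{eq:collinear}
P(k,r),\qquad P(1,s),\qquad \bar P(k+1,r+s)
\end{equation}
are collinear. For finite $N$ we take $f(2,N+1)=0$, and the case
$(r,s)=(N,0)$ means that $f(2,N)=1$. Conversely, if $n=3$ then every
normalized table with these properties gives a Pieri system.
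\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:kappa} to the triple $1,k+1,k+2$ with
$K=\emptyset$. Up to sign, $B_1+B_2+B_3$ is the determinant that
expresses collinearity. For $n=3$ the diagonal entries of $[A_1,A_2]$
are given by these determinants. The other entries are of the form
(\ref{eq:nested}), and they vanish for every table.
\end{proof}

\noindent The case $s=0$ of (\ref{eq:collinear}) reads
\begin{equation}
\label{eq:O}
f(k+1,r+1)\bigl(f(k,r+1)-1\bigr)=f(k,r)\bigl(f(k+1,r)-1\bigr).
\end{equation}
We abbreviate $f_r=f(1,r)$ and $h_r=f(2,r)$. For $k=1$ our conditions
are
\begin{gather}
h_{r+1}(f_{r+1}-1)=f_r(h_r-1),\label{eq:E0}\\
h_{r+s+1}(f_{r+1}-f_{s+1})-h_{r+s}(f_r-f_s)+f_rf_{s+1}-f_{r+1}f_s=0
\qquad(r,s\geq1).\label{eq:E}
\end{gather}
By (\ref{eq:E0}), nonzero scalars $h_1,\ldots,h_x$ determine
$f_1,\ldots,f_x$ in a continuous way. Also $f_{r+1}=1$ if and only if
$h_r=1$.

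\begin{lemma}
\label{lem:pal}
Let $x\geq2$, and assume {\rm (\ref{eq:E})} for $r+s=x$.
\begin{enumerate}
\item[\rm (i)] If $f_2,\ldots,f_x$ is not a palindrome, then one of
these equations expresses $h_{x+1}$ as a rational function of
$f_1,\ldots,f_x,h_x$ with nonzero denominator.
\item[\rm (ii)] If $f_2,\ldots,f_x$ is a palindrome, then
\begin{equation}
\label{eq:star}
f_r=h_x\quad\hbox{or}\quad f_{r-1}=f_{r+1}
\qquad\qquad(2\leq r\leq x-1).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficient of $h_{x+1}$ is $f_{r+1}-f_{s+1}$, and this gives (i).
For a palindrome, (\ref{eq:E}) becomes $(f_r-f_s)(f_{r+1}-h_x)=0$, and
$f_s=f_{r+2}$ for $s\geq2$.
\end{proof}

\section{Sturmian sequences}

The difficulty in solving (\ref{eq:E}) lies with the palindromes. In
this section we describe the limits of elliptic tables that account for
them.

\begin{definition}\rm
A sequence $(h_1,\ldots,h_x)$ is {\it approximable} whenever it is a
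limit of initial segments of row 2 of normalized elliptic tables.
\end{definition}

\noindent Fix a real number $0<\alpha<1/2$, called the {\it slope}. Put
$\ell_j=\lfloor j\alpha\rfloor-\lfloor(j-1)\alpha\rfloor$. Then
$\ell_j\in\{0,1\}$ and $\ell_2=0$, and no two consecutive $\ell_j$ equal
$1$. Let $p\to0$ through positive reals. From
$\theta(pz)=-z^{-1}\theta(z)$ we get, for fixed generic $u,y$ and real
$\beta$,
\begin{equation}
\label{eq:limit}
\frac{\theta(up^\beta y)}{\theta(p^\beta y)}\;\longrightarrow\;
\begin{cases}
u^{-\lfloor\beta\rfloor}&\hbox{if }\beta\notin\Z,\\[3pt]
u^{-\beta}\,\dfrac{1-uy}{1-y}&\hbox{if }\beta\in\Z.
\end{cases}
\end{equation}
We apply this to (\ref{eq:elliptic}) with $q=p^\alpha v$, and with
either $t=u$ (type I) or $t=q/u$ (type II).

First let $\alpha$ be irrational. In type I the normalized limit has
\[
f_1=1,\qquad h_1=1-bc,\qquad f_r=h_r=c\,u^{\ell_r}\quad(r\geq2),
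\]
where $c=1/(1+u)$ and $b=uc=1-c$. In type II the limit is
\begin{equation}
\label{eq:sturm}
f(k,r)=u^{\ell_{k+r}}.
\end{equation}

\begin{definition}\rm
We call these sequences $h_1,h_2,\ldots$ {\it Sturmian}, of type I or
II. We allow every $u\neq0$, except $u=-1$ in type I.
\end{definition}

\noindent By continuity in $u$, the initial segments of a Sturmian
sequence are approximable. Together with the accompanying $f_r$, a
Sturmian sequence satisfies (\ref{eq:E0}) and (\ref{eq:E}).

Now let $\alpha=a/m$ in lowest terms. The formulas above remain valid
for the entries that involve only $\ell_j$ with $j<m$. Put $y=u^2v^m$ in
type I and $y=u^{-2}v^m$ in type II. By (\ref{eq:limit}) the next
entries of row 2 are
\begin{align}
h_m&=c\,\frac{u-y}{1-y}&&\hbox{(type I)},\label{eq:ratI}\\
h_{m-2}&=\frac{u-y}{1-y},\qquad h_{m-1}=\frac{1-uy}{1-y}
&&\hbox{(type II)}.\label{eq:ratII}
\end{align}
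For fixed $u\neq1$, the fraction $(u-y)/(1-y)$ takes a dense set of
values. As both $u$ and $y$ vary, the pair in (\ref{eq:ratII}) takes a
dense set of values in $\C^2$.

\begin{lemma}
\label{lem:three}
Every triple $(h_1,h_2,h_3)\in\C^3$ is approximable.
\end{lemma}
\begin{proof}
After normalization, $W$ is the function on the curve with zeros
$t,q/t$, poles $1,q$, and value $1$ at $tq$. So $(h_1,h_2,h_3)$ is a
rational map on the irreducible variety of Weierstrass curves with two
marked points. The approximable triples form the closure of its image,
which is an irreducible subvariety of $\C^3$. By (\ref{eq:ratII}) with
slopes $1/4$ and $2/5$, this subvariety contains the planes $h_1=1$ and
$h_2=1$. Hence it is $\C^3$.
\end{proof}

\noindent The next lemma is a form of a familiar fact about palindromic
prefixes of Sturmian words; see \cite{dLM}.

\begin{lemma}
\label{lem:farey}
Let $\alpha$ be irrational and $m\geq3$. If $\ell_2,\ldots,\ell_{m-1}$
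is a palindrome, then there is a reduced fraction $a/m\in(0,1/2)$ such
that all slopes near $a/m$ give this same word.
\end{lemma}
\begin{proof}
The sum $\lfloor j\alpha\rfloor+\lfloor(m-j)\alpha\rfloor$ is constant
for $1\leq j<m$. Call it $a-1$. Let $1\leq j<m$. If $\alpha<i/j\leq a/m$
then $\alpha<(a-i)/(m-j)$, so the sum is at most $a-2$. If
$a/m\leq i/j<\alpha$ then $(a-i)/(m-j)<\alpha$, so the sum is at least
$a$. Hence the closed interval with ends $\alpha$ and $a/m$ contains no
fraction with denominator less than $m$. The result follows.
\end{proof}

\begin{lemma}
\label{lem:branch}
Let $x\geq2$, and consider a Sturmian sequence for which
$f_2,\ldots,f_x$ is a palindrome. Then $(h_1,\ldots,h_x,z)$ is
approximable for every $z\in\C$. Moreover one of the following holds.
\begin{enumerate}
\item[\rm (i)] The type is I, and $(h_1,\ldots,h_x,z)$ begins a Sturmian
sequence for both $z=b$ and $z=c$.
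\item[\rm (ii)] $h_1=\cdots=h_{x-1}=1$.
\item[\rm (iii)] The type is II, $h_x=1$, and $f_s=u\neq1$ for some
$2\leq s\leq x$. Also $(h_1,\ldots,h_x,z)$ begins a Sturmian sequence
for both $z=1$ and $z=u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume type I, and put $m=x+1$. For $u\neq1$ take $a/m$ from Lemma
\ref{lem:farey}. For $u=1$ the slope is immaterial, and we take $a=1$.
Slopes on the two sides of $a/m$ give (i). The slope $a/m$ itself gives
approximability by (\ref{eq:ratI}), using continuity in $u$ when $u=1$.

If (ii) holds, approximability follows from (\ref{eq:ratII}) with slope
$1/(x+2)$.

Finally assume type II and not (ii). Then $f_s=u\neq1$ for some
$2\leq s\leq x$. Suppose that $h_x=u$. Then $f_{x+1}=u$, so
$f_2=f_x=1$. Now (\ref{eq:star}) gives $f_r=1$ for all $r\leq x$, a
contradiction. So $h_x=1$, and therefore $\ell_2,\ldots,\ell_{x+2}$ is a
palindrome. Apply Lemma \ref{lem:farey} with $m=x+3$, and argue as in
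type I, using (\ref{eq:ratII}).
\end{proof}

\section{The first two rows}

For this section fix an integer $M\geq1$ and scalars
\[
f_1=1,\;f_2,\ldots,f_M,\qquad h_1,\ldots,h_{M+1},
\]
all nonzero except possibly $h_{M+1}$. We assume (\ref{eq:E0}) for
$1\leq r<M$, and (\ref{eq:E}) for $r+s\leq M$. An index $x$ is
{\it critical} whenever $3\leq x\leq M$ and $f_2,\ldots,f_x$ is a
palindrome.

\begin{lemma}
\label{lem:critical}
If $x$ is critical, then $(h_1,\ldots,h_x)$ begins a Sturmian sequence.
\end{lemma}
\begin{proof}
We will use two facts. The first is that $f_x=f_2$. The second is that
no $r$ with $2\leq r\leq x-2$ satisfies
\begin{equation}
\label{eq:forbid}
f_{r+1}\notin\{f_{r-1},f_r\}\qquad\hbox{and}\qquad f_{r+2}\neq f_r.
\end{equation}
Indeed, for such an $r$ condition (\ref{eq:star}) would give
$f_r=h_x=f_{r+1}$.

We begin by showing that $(h_1,h_2)$ begins a Sturmian sequence. If
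$h_1=1$ or $h_2=1$, this holds with type II. Otherwise $f_2\neq1$ and
$f_3\neq1$. Put $c=f_2$. Suppose that $f_3\neq c$. Then $x\geq4$, and
$f_4=c$ since (\ref{eq:forbid}) fails for $r=2$. So $4$ is critical, and
(\ref{eq:star}) for this index gives $h_4=c$. Whether or not $f_3=c$,
equation (\ref{eq:E}) with $(r,s)=(2,1)$ now gives $h_3=f_3$. Also
$f_3(f_3-1)=c(c-1)$; for $f_3\neq c$ this is (\ref{eq:E0}) with $r=3$.
Then (\ref{eq:E0}) with $r=2,1$ gives $h_2=c$ and $h_1=1-c+c^2$. This
begins a sequence of type I.

Let $m\leq x$ be maximal such that $(h_1,\ldots,h_m)$ begins a Sturmian
sequence, and suppose that $m<x$. The scalars $f_1,\ldots,f_m$ agree
with those of that sequence. By Lemma \ref{lem:pal}(i) and the
maximality of $m$, the word $f_2,\ldots,f_m$ is a palindrome. So Lemma
\ref{lem:branch} applies at $m$. Write $z=h_{m+1}$. We rule out its
three cases.

{\it Case} (i). Here $z\notin\{b,c\}$ and $h_m=f_m=f_2=c$. By
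(\ref{eq:E0}),
\[
f_{m+1}=1-bc/z\notin\{1,b,c\}.
\]
Since $f_x=c$ we have $x\geq m+2$. Equation (\ref{eq:E}) with
$(r,s)=(m,1)$ simplifies to $b(z-c)(h_{m+2}+z-1)=0$. So $h_{m+2}=1-z$,
and (\ref{eq:E0}) gives $f_{m+2}=1-f_{m+1}\neq c$. Thus
(\ref{eq:forbid}) holds for $r=m$, a contradiction.

{\it Case} (ii). For all $u\neq0$, both $(1,\ldots,1,u)$ and
$(1,\ldots,1,u,1)$ begin sequences of type II. So $h_m\neq1$ and
$z\neq1$. Hence $f_1=\cdots=f_m=1\neq f_{m+1}$, which forces
$x\geq m+2$. Also $f_{m+2}\neq1$. Again (\ref{eq:forbid}) holds for
$r=m$.

{\it Case} (iii). Here $z\notin\{1,u\}$ and $f_{m+1}=1$. Pick
$2\leq s\leq m$ with $f_s=u$. Then also $f_{m+2-s}=u$, and the neighbors
of these two terms equal $1$. So $P(1,s)=(u,1)$ and $P(1,m+1-s)=(1,u)$.
By (\ref{eq:E}) we get $z+h_{m+2}=1+u$. If $x=m+1$, then
$f_2,\ldots,f_m$ and $f_2,\ldots,f_{m+1}$ are both palindromes, hence
constant. This is false, so $x\geq m+2$. Now $h_{m+2}\notin\{1,u\}$, and
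(\ref{eq:E0}) gives
\[
f_{m+2}=u/h_{m+2}\notin\{1,u\}.
\]
Since $f_x=f_2\in\{1,u\}$ we have $x\geq m+3$. Also $f_{m+3}\neq1$,
because $h_{m+2}\neq1$. Thus (\ref{eq:forbid}) holds for $r=m+1$.

Each case is impossible, so $m=x$.
\end{proof}

\begin{proposition}
\label{prop:core}
The sequence $(h_1,\ldots,h_{M+1})$ is approximable.
\end{proposition}
\begin{proof}
We show by induction that $(h_1,\ldots,h_{x+1})$ is approximable for
$x\leq M$. For $x\leq2$ use Lemma \ref{lem:three}. For critical $x$ use
Lemmas \ref{lem:critical} and \ref{lem:branch}. Otherwise, take
normalized elliptic tables that approximate $h_1,\ldots,h_x$. They
approximate $f_1,\ldots,f_x$ by (\ref{eq:E0}). They satisfy
(\ref{eq:E}), so they approximate $h_{x+1}$ by Lemma \ref{lem:pal}(i).
\end{proof}

\section{The Pieri systems on a triangle}

In this section $n=3$ and $N$ is finite.

\begin{theorem}
\label{thm:triangle}
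Formula {\rm (\ref{eq:product})}, together with $f_r=f(1,r)$, gives
bijections between the following three sets:
\begin{enumerate}
\item[\rm (i)] the similarity classes of Pieri systems on $\Delta_N$;
\item[\rm (ii)] the tables that are entrywise limits of normalized
elliptic tables in which $f(2,N)\to1$ and $f(2,N+1)\to0$;
\item[\rm (iii)] the sequences $f_1=1,f_2,\ldots,f_N$ of nonzero scalars
that, with $f_0=0$, satisfy {\rm (\ref{eq:det})} for each
$(i,j,k)\in\Delta_N$ other than a corner.
\end{enumerate}
Moreover $f(2,r)=f_{N+1-r}$ for $1\leq r\leq N$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:normal}, the set (i) corresponds to the normalized
tables described in Proposition \ref{prop:table}. Such a table belongs
to (ii), by Proposition \ref{prop:core} with $M=N$ and $h_{N+1}=0$.
Conversely, a table in (ii) inherits the conditions of Proposition
\ref{prop:table} from the elliptic tables.

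For such a table $\bar P(2,N)=O$. Let $1\leq r<N$. By
(\ref{eq:collinear}), both $\bar P(2,r)$ and $P(1,N-r)$ lie on the line
through $O$ and $P(1,r)$. This line is not vertical. So
$h_{r+1}=f_{N-r}$ implies $h_r=f_{N+1-r}$. Since $h_N=f_1$, we get
$h_r=f_{N+1-r}$ for all $r$. This substitution turns the conditions of
Proposition \ref{prop:table} into those of (iii), and conversely.
\end{proof}

\begin{example}\rm
Take $t^3q^N=1$ in (\ref{eq:elliptic}). Then $f(2,N+1)=0$ and
$f(2,N)=f(1,1)$. So we get a Pieri system on $\Delta_N$ whenever the
entries of the table are finite and nonzero. These are the systems
studied in \cite{DG1}. Another solution of (\ref{eq:det}) is $f_r=r$. It
comes from the action of a $3\times3$ cyclic permutation matrix and its
inverse, as derivations, on the homogeneous polynomials of degree $N$.
\end{example}

\begin{note}\rm
As in \cite{BA}, index the black 3-cliques by $\Delta_{N-1}$ and the
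white ones by $\Delta_{N-2}$. In a normalized Pieri system, the product
of the $A_1$-labels around the 3-clique $(i,j,k)$ of either color is
$f_{i+1}f_{j+1}f_{k+1}$. This should be compared with the value function
of a Billiard Array, which is arbitrary.
\end{note}

\section{The Pieri systems on $\Delta_\infty$}

In this section $N=\infty$ and $n\geq3$.

\begin{theorem}
\label{thm:main}
Formula {\rm (\ref{eq:product})} gives a bijection between the following
two sets:
\begin{enumerate}
\item[\rm (i)] the tables that are entrywise limits of normalized
elliptic tables;
\item[\rm (ii)] the similarity classes of Pieri systems on
$\Delta_\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Lemma \ref{lem:normal} and Propositions \ref{prop:exist} and
\ref{prop:table}, it remains to show that a normalized table satisfying
(\ref{eq:collinear}) belongs to (i). By Proposition \ref{prop:core} and
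a diagonal argument, there is a sequence of normalized elliptic tables
whose rows 1 and 2 converge to those of our table. So assume $n\geq4$.

First suppose that the points $P(1,s)$, $s\geq0$, do not lie on one
line. Assume that rows $1,\ldots,k$ converge, with $k\leq n-2$. Given
$r\geq1$, pick $s$ such that $P(1,s)$ is not on the line through $O$ and
$P(k,r)$. Put $x=r+s$. The line through $P(k,r)$ and $P(1,s)$ misses
$O$, so it differs from the line through $O$ and $P(k,x)$. By
(\ref{eq:collinear}) these two lines meet in $\bar P(k+1,x)$. The
intersection of two distinct lines varies continuously. So the entry
$(k+1,x)$ converges to $f(k+1,x)$. This holds for arbitrarily large $x$,
and (\ref{eq:O}) then gives the earlier entries of the row. By induction
all rows converge.

Now suppose that the points $P(1,s)$ lie on one line $L$. Then
$f_{s+1}=1+qf_s$ for $s\geq0$, where $q=f_2-1\neq-1$. Suppose that all
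points $P(k,r)$ lie on $L$, and that $k\leq n-2$. By
(\ref{eq:collinear}) with $s=0$, the next row $g=f(k+1,\cdot)$ satisfies
\begin{equation}
\label{eq:toda}
g(r)=1+qg(r+1).
\end{equation}
If $q=0$ then by induction every entry of the table is $1$. This is
(\ref{eq:sturm}) with $u=1$, so we may assume $q\neq0$.

Suppose further that $k\leq n-3$, and write $g'=f(k+2,\cdot)$. If $q=1$
then $f_s=s$ and $g(r)=C-r$. The collinearity condition for $g,g'$ with
$r+s=x$ reads
\[
(C-x-2)g'(x+1)-(C-x)g'(x)+C-r+s=0.
\]
This cannot hold for both $(r,s)=(2,0)$ and $(1,1)$. Since $n\geq4$, the
case $k=1$ shows that $q\neq1$. Put $c=1/(1-q)$. Then $f_s=c-cq^s$ and
$g(r)=c+Cq^{-r}$. After division by $q^s$, the condition reads
\[
\bigl(g'(x+1)-c\bigr)\bigl(Cq^{-x-1}+cq\bigr)
-\bigl(g'(x)-c\bigr)\bigl(Cq^{-x}+c\bigr)=Cc(q-q^{-1})q^{-r}.
\]
The same two choices of $(r,s)$ give $C=0$. So $g$ is the constant $c$,
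and the points $P(k+1,r)$ lie on $L$.

By induction and (\ref{eq:toda}), there is a scalar $v$ such that
\[
f(1,r)=c(1-q^r),\qquad f(k,r)=c\quad(1<k<n-1),\qquad
f(n-1,r)=c(1-vq^{1-r}).
\]
This is the limit of (\ref{eq:elliptic}) as $t\to0$ with $p=vt^n$.
\end{proof}

\noindent We record three consequences, in terms of the normalized table
of a Pieri system on $\Delta_\infty$.

\begin{corollary}
Assume that $f_3\notin\{1,f_2\}$ and $f_4\neq f_2$. For $n\geq4$ assume
also that $f_3\neq1-f_2+f_2^2$. Then the three scalars $h_1,h_2,h_3$
determine the Pieri system up to similarity.
\end{corollary}
\begin{proof}
By (\ref{eq:star}) there is no critical index. So Lemma
\ref{lem:pal}(i) and (\ref{eq:E0}) determine rows 1 and 2. For $n\geq4$
the points $O,P(1,1),P(1,2)$ are not collinear, and the proof of Theorem
\ref{thm:main} determines the other rows.
\end{proof}

\noindent The eigenvalues of a Leonard pair satisfy a three-term
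recurrence with constant coefficients \cite{LP}. The corresponding
recurrence for Pieri systems is nonlinear.

\begin{corollary}
There exist scalars $\gamma_1,\ldots,\gamma_4$, not all zero, such that
for all $k$ and all $r\geq2$,
\[
\bigl(\gamma_1f(k,r)+\gamma_2\bigr)
\bigl(f(k,r-1)+f(k,r)+f(k,r+1)\bigr)=\gamma_3f(k,r)+\gamma_4.
\]
\end{corollary}
\begin{proof}
The function $W$ has simple poles at $1,q$ with opposite residues. So
$S(z)=W(z/q)+W(z)+W(qz)$ has at most simple poles, at $q^2$ and
$q^{-1}$. Since $W(q/z)=W(z)$, the function $W-W(q^2)$ vanishes at both
points. Hence $(W-W(q^2))S$ is a linear combination of $1$ and $W$. This
gives the result for elliptic tables. Scale
$(\gamma_1,\ldots,\gamma_4)$ to have length one, and pass to a
convergent subsequence.
\end{proof}

\begin{corollary}
Fix $u\neq0,1$. The tables {\rm (\ref{eq:sturm})}, for irrational slopes
in $(0,1/2)$, give mutually nonsimilar Pieri systems in which every
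label is a power of $u$. None of them is determined by finitely many of
its labels.
\end{corollary}
\begin{proof}
The slope is the density of the entries $u$ in row 1. Any finitely many
$\ell_j$ are unchanged by a small change of slope.
\end{proof}

\section{Symmetric polynomials}

Let $3\leq n\leq\infty$. Let $e_1,e_2,\ldots$ be the elementary
symmetric polynomials in $n$ variables. For $n=\infty$ a table has
infinitely many rows.

\begin{theorem}
Let $\{P_\lambda\}$ be a basis of $\C[e_1,e_2,\ldots]$, indexed by the
partitions with at most $n$ parts. Assume that $P_\mu$ occurs in
$e_dP_\lambda$ if and only if $\mu/\lambda$ is a vertical strip of size
$d$. Then after rescaling the $e_d$ and the $P_\lambda$,
\[
e_dP_\lambda=\sum_{|I|=d}\;\Biggl(\,\prod_{i<j,\;i\notin I,\;j\in I}
f(j-i,\lambda_i-\lambda_j)\Biggr)P_{\lambda+\e_I}.
\]
Here the sum is over the $I$ such that $\lambda+\e_I$ is a partition,
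and $f$ is an entrywise limit of elliptic tables.
\end{theorem}
\begin{proof}
Write $a_I(\lambda)$ for the coefficient of $P_{\lambda+\e_I}$. As in
Lemma \ref{lem:normal}, rescale the $P_\lambda$ so that $a_{[d]}=1$ for
all $d$. Then rescale $e_2,e_3,\ldots$ in turn, adjusting the
$P_\lambda$ to keep this condition, so that
$a_{[d-1]\cup\{d+1\}}(\omega_d)=1$. For finite $n$, commutation with
$e_n$ gives $a_I(\lambda+\omega_n)=a_I(\lambda)$. So we have a
normalized Pieri system on $\Delta_\infty$, and Theorem \ref{thm:main}
applies. For $n=\infty$, the $P_\lambda$ with more than $m$ parts span
an ideal. The quotients by these ideals give compatible tables, and a
diagonal argument finishes the proof.
\end{proof}

\section{Affine buildings}

A locally finite distance-regular graph of infinite diameter is a tree
or a tree of cliques \cite{ivanov}. In this section we prove an analog
in higher rank. Fix $n\geq3$ and $N=\infty$. For
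$\lambda\in\Delta_\infty$ put $\lambda^*=(-\lambda_n,\ldots,-\lambda_1)$.

\begin{definition}\rm
A {\it Pieri scheme} is a set $X$ with a surjective map
$\delta:X\times X\to\Delta_\infty$ such that:
\begin{enumerate}
\item[\rm (i)] $\delta(y,x)=\delta(x,y)^*$, and $\delta(x,y)=0$ if and
only if $x=y$;
\item[\rm (ii)] the number of $z$ with $\delta(x,z)=\lambda$ and
$\delta(z,y)=\mu$ is a finite number $p^\nu_{\lambda\mu}$ that depends
only on $\lambda$, $\mu$ and $\nu=\delta(x,y)$, and
$p^\nu_{\lambda\mu}=p^\nu_{\mu\lambda}$;
\item[\rm (iii)] $p^\nu_{\lambda\omega_d}\neq0$ if and only if
$\nu=\lambda+\e_I$ with $|I|=d$.
\end{enumerate}
We call $x,y$ {\it adjacent} whenever $\delta(x,y)$ is one of
$\omega_1,\ldots,\omega_{n-1}$.
\end{definition}

\noindent We will use the following known facts. Write
$(m)_u=1+u+\cdots+u^{m-1}$, and let $\binom{m}{d}_u$ be the Gaussian
binomial coefficient.
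\begin{enumerate}
\item[(a)] \cite[III.1--III.3]{mac}. In the Hall--Littlewood polynomials
$P_\lambda=P_\lambda(z;u)$, the coefficient of $P_\mu$ in $e_dP_\lambda$
is $\prod\binom{m}{j}_u$. The product is over the blocks of equal
coordinates of $\mu$, where $m$ is the size of the block and $j$ is the
number of its coordinates that were raised. This is the Pieri system of
the table with $f(k,1)=(k+1)_u/(k)_u$ and all other entries $1$. Let
$\eta_\lambda$ be the product of $(1)_u(2)_u\cdots(m)_u$ over the blocks
of $\lambda$. Then $\eta_\lambda P_\lambda$ is the symmetrization of
$z^\lambda\prod_{i<j}(z_i-uz_j)/(z_i-z_j)$. So for fixed $z$ it is an
exponential polynomial in $\lambda$.
\item[(b)] \cite{tits}. Consider a connected simplicial complex whose
vertices have types in $\Z/n\Z$. Suppose that the link of each vertex of
type $i$ is the flag complex of a possibly thin projective space of
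dimension $n-1$, with the subspaces of rank $d$ having type $i+d$. Then
the universal cover is a building of type $\tilde A_{n-1}$.
\item[(c)] \cite{cart,park}. The vertices of such a building, with $Q+1$
chambers on each panel, form a Pieri scheme. The number
$p^{\lambda+\e_I}_{\lambda\omega_d}$ is the coefficient in (a) for
$u=1/Q$, multiplied by one factor $Q$ for each inversion of $I$.
\end{enumerate}

\begin{lemma}
\label{lem:param}
Every Pieri scheme has the parameters in {\rm (c)}, for some positive
integer $Q$.
\end{lemma}
\begin{proof}
The adjacency matrices $M_\lambda$ of the scheme span a commutative
algebra. So $a_I(\lambda)=p^{\lambda+\e_I}_{\lambda\omega_d}$ is a Pieri
system. Put
\[
c_d(\lambda)=a_{[d]}(\lambda),\qquad
b_d(\lambda)=a_{[n]\setminus[d]}(\lambda+\omega_d).
\]
Given $x,y$, there is an $x'$ with $\delta(x',x)=\omega_s$ and
$\delta(x',y)=\delta(x,y)+\omega_s$. If $\delta(x,y)=\lambda+\omega_d$,
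then each $z$ counted by $c_d$ for $x,y$ is also counted for $x',y$. If
$\delta(x,y)=\lambda$, then each $z$ counted by $b_d$ for $x',y$ is also
counted for $x,y$. So $c_d$ weakly increases and $b_d$ weakly decreases
when $\omega_s$ is added to $\lambda$. Both are positive integers
bounded by a valency. Hence both are constant when all gaps of $\lambda$
are large.

Let $f$ be the normalized table of the system. Then
$b_1(\lambda)c_1(\lambda)$ is a constant multiple of
$\prod_{j>1}f(j-1,\lambda_1-\lambda_j+1)$. So each row of $f$ is
eventually constant. By (\ref{eq:O}) the rows have the same eventual
value $c$. Suppose that $f_m\neq c$ for some $m\geq2$, and take $m$
maximal. Then $h_x=c$ for $x>m$, by (\ref{eq:E0}). By
(\ref{eq:collinear}) the points $(f_m,c)$, $(f_{m-1},f_m)$, $(c,c)$ are
collinear, which is false. So $f_r=c$ for $r\geq2$. Now (\ref{eq:O})
shows that $f$ is $c$ times the table in (a), with $u=1/c-1$. We may
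therefore identify $M_\lambda$ with $\psi(\lambda)P_\lambda$ modulo
$e_n-1$, for some nonzero scalars $\psi(\lambda)$.

Taking the valency is an algebra homomorphism, so it is evaluation at
some point $z$. Counting pairs in two ways gives
\[
b_d(\lambda)=\psi(\omega_d)P_{\lambda+\omega_d}(z)/P_\lambda(z).
\]
So $\eta_\lambda P_\lambda(z)$ is a constant multiple of a character of
$\lambda$ when all gaps are large. Being an exponential polynomial, it
has this form for all $\lambda$. Thus $b_d(\lambda)$ is a constant
multiple of $\eta_\lambda/\eta_{\lambda+\omega_d}$. By (a), so is
$b_d(\lambda)c_d(\lambda)$. Hence $c_d(\lambda)=c_d(0)=1$, which means
that $\psi$ is a character.

The sum $\sum_ia_{\{i\}}(\mu-\e_i)$ is a valency, so it is independent
of $\mu$. Compare a $\mu$ that has no zero gap with a $\mu$ whose only
zero gap is the $d$th. This gives $\psi(\e_d-\e_{d+1})=1/u$. So the
parameters are those in (c) with $Q=1/u$. Finally $Q$ is a value of
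$a_{\{2\}}$, so it is a positive integer.
\end{proof}

\begin{theorem}
The adjacency graph of a Pieri scheme is the $1$-skeleton of a possibly
thin affine building of type $\tilde A_{n-1}$.
\end{theorem}
\begin{proof}
The graph is connected. The sum of the coordinates of $\delta$ is
additive modulo $n$, and this gives the vertex types. Fix $x$, and let
$X_d=\{y\mid\delta(x,y)=\omega_d\}$. For $r<s$, $y\in X_r$, $z\in X_s$,
write $y<z$ whenever $y,z$ are adjacent. In any case $\delta(y,z)$ is
represented by a vector with entries $0,\pm1$ and sum $s-r$. If
$y<y'<z$ then this vector is nonnegative, so it is $\omega_{s-r}$. Thus
$<$ is a partial order. By Lemma \ref{lem:param}, $|X_d|=\binom{n}{d}_Q$,
and each element of $X_s$ is above $\binom{s}{r}_Q$ elements of $X_r$.
We call the elements of $X_1$ points and those of $X_2$ lines.

Let $z\in X_s$ with $s\leq n-2$, and let $y$ be a point that is neither
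equal to $z$ nor below it. Then $\delta(y,z)=\omega_s+\omega_{n-1}$.
Since $c_{n-1}=1$, at most one element of $X_{s+1}$ is above both. There
are $(n-s)_Q$ elements of $X_{s+1}$ above $z$, and each has $Q^s$ points
that are not points of $z$. Since $Q^s(n-s)_Q=(n)_Q-(s)_Q$, exactly one
is above $y$.

In particular two points lie on a unique line. The lines below an
element of $X_s$ account for all pairs of its $(s)_Q$ points, so those
points form a subspace. Thus any three noncollinear points lie in a
projective plane of order $Q$; for $n=3$ this plane is $X_1$. Therefore
$X_1$ is a projective space of order $Q$ and dimension $n-1$. By the
previous paragraph and counting, the $X_d$ are its sets of subspaces of
rank $d$, ordered by inclusion.

By (b), the universal cover of the clique complex is a building with
$Q+1$ chambers on each panel. By (c) and Lemma \ref{lem:param}, the
building and $X$ have the same parameters. So they have the same number
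of closed walks of each length at a vertex. Hence every closed walk in
$X$ lifts to a closed walk, and the covering is an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKZZ} E.~Bannai, H.~Kurihara, D.~Zhao, Y.~Zhu.
Multivariate $P$- and/or $Q$-polynomial association schemes.
{\it J. Combin. Theory Ser. A} 213 (2025) 106025.

\bibitem{BP} V.~M.~Buchstaber, A.~M.~Perelomov.
On the functional equation related to the quantum three-body problem.
{\it Amer. Math. Soc. Transl. Ser. 2} 175 (1996) 15--34.

\bibitem{BB} J.~G.~B.~Byatt-Smith, H.~W.~Braden.
Functional equations and Poincar\'e invariant mechanical systems.
{\it SIAM J. Math. Anal.} 34 (2003) 736--758.

\bibitem{cart} D.~I.~Cartwright.
Spherical harmonic analysis on buildings of type $\tilde A_n$.
{\it Monatsh. Math.} 133 (2001) 93--109.

\bibitem{CZ} N.~Cramp\'e, M.~Zaimi.
Factorized $A_2$-Leonard pair. arXiv:2312.08312.

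\bibitem{dLM} A.~de Luca, F.~Mignosi.
Some combinatorial properties of Sturmian words.
{\it Theoret. Comput. Sci.} 136 (1994) 361--385.

\bibitem{DG1} J.~F.~van Diejen, T.~G\"orbe.
Elliptic Ruijsenaars difference operators on bounded partitions.
{\it Int. Math. Res. Not.} (2022).

\bibitem{DG2} J.~F.~van Diejen, T.~G\"orbe.
Elliptic Ruijsenaars difference operators, symmetric polynomials, and
Wess--Zumino--Witten fusion rings.
{\it Selecta Math.} 29 (2023).

\bibitem{IT} P.~Iliev, P.~Terwilliger.
The Rahman polynomials and the Lie algebra $\mathfrak{sl}_3(\C)$.
{\it Trans. Amer. Math. Soc.} 364 (2012) 4225--4238.

\bibitem{ivanov} A.~A.~Ivanov.
Bounding the diameter of a distance-regular graph.
{\it Soviet Math. Dokl.} 28 (1983) 149--152.

\bibitem{leonard} D.~A.~Leonard.
Orthogonal polynomials, duality and association schemes.
{\it SIAM J. Math. Anal.} 13 (1982) 656--663.

\bibitem{mac} I.~G.~Macdonald.
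{\it Symmetric Functions and Hall Polynomials}, second edition.
Oxford University Press, 1995.

\bibitem{park} J.~Parkinson.
Spherical harmonic analysis on affine buildings.
{\it Math. Z.} 253 (2006) 571--606.

\bibitem{ruij} S.~N.~M.~Ruijsenaars.
Complete integrability of relativistic Calogero--Moser systems and
elliptic function identities.
{\it Comm. Math. Phys.} 110 (1987) 191--213.

\bibitem{RS} S.~N.~M.~Ruijsenaars, H.~Schneider.
A new class of integrable systems and its relation to solitons.
{\it Ann. Physics} 170 (1986) 370--405.

\bibitem{LP} P.~Terwilliger.
Two linear transformations each tridiagonal with respect to an
eigenbasis of the other.
{\it Linear Algebra Appl.} 330 (2001) 149--203.

\bibitem{BA} P.~Terwilliger.
Billiard Arrays and finite-dimensional irreducible
$U_q(\mathfrak{sl}_2)$-modules.
{\it Linear Algebra Appl.} 461 (2014) 211--270; arXiv:1408.0143.

\bibitem{tits} J.~Tits.
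A local approach to buildings. In {\it The Geometric Vein},
Springer, 1981, 519--547.

\end{thebibliography}

\end{document}
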